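\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\DeclareMathOperator{\CR}{CR}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\hE}{\hat{\mathbb E}_z}
\newcommand{\hP}{\hat{\mathbb P}_z}
\newcommand{\bE}{\mathbf E_z}
\newcommand{\bP}{\mathbf P_z}
\newcommand{\F}{\mathcal F}
\newcommand{\Cb}{\mathcal C_\beta}
\newcommand{\Ev}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Critical Liouville measure via arbitrary local sets of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

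\begin{abstract}
We show that the critical Liouville measure $\mu'$ of the 2D Gaussian free field can be recovered from every sequence of local sets that approximates the field. The derivative approximation built from a local set, added to the restriction of $\mu'$ to that set, always converges to $\mu'$, and does so almost surely if the sequence is increasing. In that case the derivative approximations themselves converge to $\mu'$ if and only if the sets carry no $\mu'$-mass. Nothing is assumed about the geometry of the sets or the values of the field on them. This extends a theorem of Aru, Powell and Sep\'ulveda for first passage sets. We also prove the Seneta--Heyde rescaling under a concentration condition on conformal radii, whose rate is optimal and which holds for nested CLE$_4$.
\end{abstract}
\maketitle

\section{Introduction}

Kahane's Gaussian multiplicative chaos \cite{Kah} attaches a measure ``$e^{\gamma\Gamma}dz$'' to a log-correlated Gaussian field $\Gamma$. When $\Gamma$ is the 2D Gaussian free field (GFF), these measures are known as Liouville measures. For $\gamma<2$ the measure $\mu^\gamma$ is insensitive to the way in which the field is approximated \cite{DS,Ber,Sha}. At $\gamma=2$ a further renormalization is needed, and the critical measure $\mu'$ has been constructed one scheme at a time, notably for white noise cut-offs and for convolutions \cite{DRSV1,DRSV2,JS,HRV,EP,Lac}. A survey is given in \cite{EP2}.

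Following a proposal of A\"id\'ekon \cite{Ai}, Aru, Powell and Sep\'ulveda \cite{APS} built Liouville measures from local sets, which play the role of stopping times for the GFF. A local set $A$ in the unit disk $\D$ comes with a harmonic function $h_A$ on $\D\setminus A$, and one forms
\[
M_A^\gamma(dz)=e^{\gamma h_A(z)}\CR(z;\D\setminus A)^{\gamma^2/2}\,dz,\qquad D_A=-\partial_\gamma M^\gamma_A\big|_{\gamma=2},
\]
where $\CR$ is the conformal radius. For $\gamma<2$ they prove that $M^\gamma_{A^n}\to\mu^\gamma$ along increasing sequences of local sets that fill the disk, provided that the sets are connected to the boundary, have zero area, and reveal a field that is bounded above \cite[Proposition 4.4]{APS}. Their critical theorems concern one family, the first passage sets. For these, $D_{A^n}\to\mu'$, and $\sqrt n M^2_{A^n}$ converges to a multiple of $\mu'$ \cite[Proposition 6.4 and Theorem 6.6]{APS}. An extension of the first statement to iterated symmetric two-valued sets is indicated, without proof, in \cite[Remark 6.5]{APS}. We are not aware of later work that goes further.

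In this paper we treat all local sets. Our main result, Theorem \ref{thm:main}, says that as soon as the part of the field revealed by $A^n$ converges to $\Gamma$,
\begin{equation}\label{eq:intro}
D_{A^n}+\mu'|_{A^n}\longrightarrow\mu'.
\end{equation}
The convergence holds in probability, and almost surely for increasing sequences. The sets need not be connected, measurable with respect to $\Gamma$, of zero area or produced by iteration, and $h_{A^n}$ need not be bounded. For an increasing sequence it follows that $D_{A^n}\to\mu'$ exactly when $\mu'(A^n)=0$ for all $n$. This criterion holds under the hypotheses that \cite{APS} imposes in the subcritical case, but it can fail for sets of zero area. We also give the corresponding, much easier, statements for $\gamma<2$ and $\gamma>2$.

The Seneta--Heyde rescaling multiplies $M^2_{A^n}$ by a deterministic factor, so it does require a hypothesis. Theorem \ref{thm:SH} shows that $\sqrt{t_n}M^2_{A^n}\to\sqrt{2/\pi}\,\mu'$ when $-\log\CR(z;\D\setminus A^n)$ concentrates around $t_n$, up to an expected $M^2_{A^n}$-mass $o(t_n^{-1/2})$. This rate cannot be relaxed to $O(t_n^{-1/2})$. For a concrete example, let $A^n$ be the $n$-th generation of a nested CLE$_4$, and let $h_n$ change by $\pm\pi$ across each loop according to a fair coin. Then
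\[
\sqrt n\,e^{2h_n(z)}\CR(z;\D\setminus A^n)^2\,dz\longrightarrow\frac{2}{\pi\sqrt{\tanh 2\pi}}\,\mu'(dz)\quad\text{in probability.}
\]

For branching Brownian motion, the analogue of \eqref{eq:intro} is convergence along stopping lines; see \cite{Ch,Kyp} and, recently, \cite[Lemma 3.1]{BCF}. A general local set is not a stopping line. It can be a dust of tiny holes, so that the conformal radius is unrelated to the distance to the set and the field is partly revealed over a long range of scales. Critical chaos is sensitive to this kind of effect: letting $\gamma\uparrow2$ in $\mu^\gamma/(2-\gamma)$ gives $2\mu'$ rather than $\mu'$ \cite{APS2}. Our main new ingredient, Proposition \ref{prop:search}, shows that around a typical point every local set stops revealing the field abruptly. We combine it with the strategy of \cite[Section 6.2]{APS}, which is to condition a truncated circle-average approximation on the local set. Rooted measures and barriers are classical tools here \cite{Ly,Kyp,AiSh,DRSV1}.

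The paper is organized as follows. Sections \ref{sec:prelim} and \ref{sec:overview} collect facts about local sets and Liouville measures, and Section \ref{sec:sub} settles the subcritical case. Section \ref{sec:root} describes a local set seen from a rooted point. Section \ref{sec:crit} contains the critical and supercritical results. Two estimates of a standard kind are proved in the appendices.

\section{Preliminaries on the Gaussian free field and its local sets}\label{sec:prelim}

We write $B(z,r)$ for an open disk, $|E|$ for Lebesgue measure, and $\mu(f)=\int f\,d\mu$. For an open set $U\subseteq\D$, let $G_U(x,y)\sim\log(1/|x-y|)$ be its Green's function, extended by zero outside $U\times U$. A GFF in $U$ is the centered Gaussian distribution on $\D$ with covariance $G_U$, and $\Gamma$ is a GFF in $\D$. Let $\omega^U_y$ be the law of the point at which Brownian motion from $y$ leaves $U$, with $\omega_y^U=\delta_y$ if $y\notin U$. For $y'$ outside a polar subset of $\partial U$ and all $y\ne y'$ one has (see \cite[Chapter 4]{Ran})
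\begin{equation}\label{eq:green}
G_U(y,y')=\int\log\frac{|v-y'|}{|y-y'|}\,\omega_y^U(dv).
\end{equation}

\begin{defn}[Local sets \cite{SS}]
Let $A$ be a random relatively closed subset of $\D$, and let $\Gamma_A$ be a random distribution whose restriction to $\D\setminus A$ is a harmonic function $h_A$. We call $A$ a local set if, given $\F_A:=\sigma(A,\Gamma_A)$, the field $\Gamma^A:=\Gamma-\Gamma_A$ is a GFF in $\D\setminus A$.
\end{defn}

Whenever a local set $A$ is under consideration we put $U=\D\setminus A$ and $\omega_y=\omega^U_y$. For $z\in U$ define
\[
\ell_A(z)=\int\log\frac1{|v-z|}\,\omega_z(dv),\qquad g_z(t)=\int\log_+\big(e^t|v-z|\big)\,\omega_z(dv),
\]
and set $\ell_A=\infty$ on $A$. Then $e^{-\ell_A(z)}$ is the conformal radius if the component of $z$ is simply connected, and we take it as the definition of $\CR(z;U)$ in general. We have $\ell_A\ge\ell_\emptyset=-\log(1-|z|^2)\ge0$. By \eqref{eq:green}, $g_z(t)$ is the mean of $G_U(z,\cdot)$ on $\partial B(z,e^{-t})$. The function $g_z$ is convex, non-decreasing and $1$-Lipschitz, and
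\begin{equation}\label{eq:g}
g_z(-1)=0,\qquad g_z(t)\ge t-\ell_A(z).
\end{equation}

Let $j_0=j_0(z)$ be the least integer with $20e^{-j_0}\le1-|z|$. Then $2\le j_0-\ell_\emptyset\le5$ and $|\{j_0\ge j\}|\le Ce^{-j}$. For integers $j\geq j_0(z)$, let $\Gamma_j(z)$ be the average of $\Gamma$ on $\partial B(z,e^{-j})$, taken continuous in $z$. If $e^{-j}<d(z,A)$, then
\begin{equation}\label{eq:cond}
\text{given $\F_A$, $\ \Gamma_j(z)$ is Gaussian with mean $h_A(z)$ and variance $j-\ell_A(z)$.}
\end{equation}

For a deterministic disk $B$ with $\overline B\subset\D$, put $A[B]=A\cup(\D\setminus B)$. This is a local set, by the Markov property of $\Gamma^A$ given $\F_A$. We call $\Gamma_{\emptyset[B]}$ the field outside $B$; it is a function of $\Gamma_{A[B]}$. For $z\in B\setminus A$ set
\[
\xi^B(z)=h_{A[B]}(z)-h_{\emptyset[B]}(z),\qquad
\lambda^B(z)=\ell_{A[B]}(z)-\ell_{\emptyset[B]}(z)=\int G_B(z,v)\,\omega_z^{U\cap B}(dv).
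\]
The last formula shows that $\lambda^B(z)$ increases with $B$.

\begin{lemma}\label{lem:exp}
If $F\ge0$ is a function of the field outside $B$, then for all $z\in B$ and $a\in\mathbb R$,
\[
\E\big[Fe^{a\xi^B(z)-a^2\lambda^B(z)/2};\,z\notin A\big]\le\E[F].
\]
\end{lemma}

\begin{proof}
For large $T$, the variable $\exp\big(a(\Gamma_T(z)-h_{\emptyset[B]}(z))-a^2(T-\ell_{\emptyset[B]}(z))/2\big)$ has mean one and is independent of $F$. On $\{d(z,A)>e^{-T}\}$, its conditional mean given $\F_A\vee\F_{A[B]}$ is $e^{a\xi^B-a^2\lambda^B/2}$. Let $T\to\infty$.
\end{proof}

\subsection{Exhausting sequences}

\begin{defn}
A sequence $(A^n)$ of local sets of $\Gamma$ is exhausting if $\iint G_{\D\setminus A^n}(x,y)\,dx\,dy\to0$ in probability. It is increasing if $A^n\subseteq A^{n+1}$ and $\F_{A^n}\subseteq\F_{A^{n+1}}$ for all $n$.
\end{defn}

Since $(\Gamma^A,f)$ is conditionally Gaussian and $G_U\le G_\D$, a sequence is exhausting if and only if $(\Gamma_{A^n},f)\to(\Gamma,f)$ in probability for every test function $f$. So exhaustion just says that the local sets approximate the field. The sequences used in \cite{APS} are increasing and exhausting \cite[Lemma 2.2]{APS}.

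\begin{lemma}\label{lem:exh}
Let $(A^n)$ be exhausting.
\begin{enumerate}
\item If $X$ is an integrable function of $\Gamma$, then $\E[X\mid\F_{A^n}]\to X$ in $L^1$.
\item In probability, $\sup_{z\notin A^n}g_z(t)\to0$ for each $t$, and $\inf_z\ell_{A^n}(z)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is clear for bounded Lipschitz functions of finitely many $(\Gamma,f_i)$, and these are dense. For (2), note that $u(z)=\int G_U(z,y)\,dy$ is $\pi$ times the mean exit time of $U$. Hence $u(z)$ is at most $\pi r^2/2$ plus the mean of $u$ on $\partial B(z,r)$. Averaging over radii gives $\sup u\le Cr^2+Cr^{-2}\int u$ for every $r>0$, so $\sup u\to0$ in probability. Monotonicity of $g_z$ gives $g_z(t)\le e^{2t}u(z)$, and \eqref{eq:g} gives the claim about $\ell_{A^n}$.
\end{proof}

\subsection{Two families of examples}\label{sec:ex}

For $a,b>0$ with $a+b\ge\pi$, the two-valued set $A_{-a,b}$ is a local set with $h_A\in\{-a,b\}$, and $A_{-\pi,\pi}$ is a CLE$_4$. The case $a=\infty$ is the first passage set $A_b$, for which $h_A=b$. These sets are conformally invariant and have zero area, and $\Gamma_A\le b$. For fixed $z$, the pair $(h_A(z),\ell_A(z)-\ell_\emptyset(z))$ has the law of the exit position and exit time of a standard Brownian motion from $(-a,b)$. Iterating such a set in each complementary component gives an increasing exhausting sequence, with $|A^n|=0$ and $\Gamma_{A^n}\le nb$; iterating $A_b$ gives $(A_{nb})_n$. We refer to \cite{ASW,ALS,APS} for these facts, which we use only in examples.

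\section{Overview of the Liouville measures and their approximations}\label{sec:overview}

On $\{j_0\le j\}$ put $\mu_j^\gamma(dz)=e^{\gamma\Gamma_j(z)-\gamma^2j/2}dz$. The following theorem defines the Liouville measures and is all that we need from chaos theory. Part (1) is in \cite{DS,Ber}. Part (2) combines \cite{DRSV1,DRSV2,JS,HRV} with \cite[Theorem 1.1]{EP}; see \cite[Section 3.2]{APS}.

\begin{thm}\label{thm:known}
There are non-trivial random Radon measures $\mu^\gamma$, $\gamma\in[0,2)$, and $\mu'$ on $\D$ such that for each $f\in C_c(\D)$, as $j\to\infty$:
\begin{enumerate}
\item $\mu_j^\gamma(f)\to\mu^\gamma(f)$ in $L^1$;
\item $\mu_j^2\big((2j-\Gamma_j)f\big)\to\mu'(f)$ and $\sqrt j\,\mu_j^2(f)\to\sqrt{2/\pi}\,\mu'(f)$ in probability.
\end{enumerate}
\end{thm}

For a local set $A$ and $z\notin A$ write
\[
m_A^\gamma(z)=e^{\gamma h_A(z)-\gamma^2\ell_A(z)/2},\qquad m_A=m_A^2,\qquad S_A(z)=2\ell_A(z)-h_A(z).
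\]
The local set approximations are $M_A^\gamma=m_A^\gamma\,dz$ and $D_A=S_Am_A\,dz$, where both densities are taken to be zero on $A$.

\begin{lemma}\label{lem:meas}
If $\mu$ is $\mu^\gamma$ or $\mu'$, then $\mu|_A$ is almost surely equal to an $\F_A$-measurable measure.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}, the restriction of $\mu$ to an open set is a function of the restriction of $\Gamma$ to that set. Given $\F_A$, write $\Gamma^A=\sum_i\alpha_ie_i$, where the $\alpha_i$ are independent Gaussians and $(e_i)$ is an orthonormal basis of $H_0^1(U)$ consisting of functions in $C_c^\infty(U)$. Any finite number of terms vanish on a neighbourhood of $A$. So $\mu|_A$ is a tail function of $(\alpha_i)$, and Kolmogorov's zero-one law applies conditionally on $\F_A$.
\end{proof}

Working with all local sets at once has a useful consequence. The next argument is classical in the theory of asymptotic martingales \cite{AEI}.

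\begin{lemma}\label{lem:as}
Let $X_A$ be a fixed measurable function of $(A,\Gamma_A,\Gamma)$ that is $\F_A$-measurable for every local set. If $X_{A^n}\to X$ in probability along every exhausting sequence, then $X_{A^n}\to X$ almost surely along every increasing exhausting sequence.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Let $N_m$ be the first $n\ge m$ with $|X_{A^n}-X_{A^m}|>\eps$, capped at a deterministic time so large that
\[
\P\big(\sup_{n\ge m}|X_{A^n}-X_{A^m}|>\eps\big)\le\P\big(|X_{A^{N_m}}-X_{A^m}|>\eps\big)+1/m.
\]
As $N_m$ is a bounded stopping time, $A^{N_m}$ is a local set. It contains $A^m$, so $(A^{N_m})_m$ is exhausting. The right-hand side therefore tends to zero.
\end{proof}

\section{Local set approximations of the subcritical Liouville measure}\label{sec:sub}

The subcritical case needs only the argument of \cite[Proposition 4.1]{APS} together with Lemma \ref{lem:meas}. We record it because it explains the form of the critical result.

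\begin{propn}\label{prop:sub}
Let $\gamma\in[0,2)$ and let $f$ be bounded and Borel. For every local set $A$,
\[
\E[\mu^\gamma(f)\mid\F_A]=M_A^\gamma(f)+\mu^\gamma(f\1_A).
\]
Along an exhausting sequence the right-hand side converges to $\mu^\gamma(f)$ in $L^1$, and almost surely if the sequence is increasing.
\end{propn}

\begin{proof}
Let $f\in C_c(\D)$. On the event that its support lies in $U$, \eqref{eq:cond} gives $\E[\mu_j^\gamma(f)\mid\F_A]=M^\gamma_A(f)$ for large $j$. By Theorem \ref{thm:known}, the same holds for $\mu^\gamma$. Using countably many $f$, we find that the conditional mean of $\mu^\gamma|_U$ is $M_A^\gamma$. Since $\E\mu^\gamma(\D)\le\pi$, Lemmas \ref{lem:meas}, \ref{lem:exh} and \ref{lem:as} finish the proof.
\end{proof}

\section{Local sets seen from a rooted point}\label{sec:root}

\subsection{The rooted measure}

Fix a local set $A$ and a point $z$, which we often drop from the notation. Put $B_j=B(z,e^{-j})$, $\xi_j=\xi^{B_j}(z)$ and $\lambda_j=\lambda^{B_j}(z)$. For $z\notin A$, the sequence $\lambda_j$ is non-increasing and eventually zero, whereas $j+\lambda_j=\ell_{A[B_j]}(z)$ is non-decreasing. Thus
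\begin{equation}\label{eq:lambda}
0\le\lambda_j-\lambda_{j+1}\le1,\qquad\ell_A(z)\le j+\lambda_j.
\end{equation}
For $j\geq j_0$ we compare the circle-average quantities
\[
S_j=2j-\Gamma_j(z),\qquad m_j=e^{2\Gamma_j(z)-2j}
\]
with those obtained by revealing $A$ as well:
\[
\tilde S_j=S_{A[B_j]}(z)=S_j+2\lambda_j-\xi_j,\qquad\tilde m_j=m_{A[B_j]}(z)=m_je^{2\xi_j-2\lambda_j}\1_{\{z\notin A\}}.
\]
The two pairs coincide once $e^{-j}<d(z,A)$.

Let $\mathcal G_j=\F_A\vee\sigma(S_i,\tilde S_i:i\le j)$. Given $\F_A$, on $\{z\notin A\}$, the variables $S_i,\tilde S_i$ are jointly Gaussian. Moreover $h_{A[B_j]}(z)$ is a $\mathcal G_j$-martingale with mean $h_A(z)$ and variance $j+\lambda_j-\ell_A(z)$, and its covariance with $\Gamma_i(z)$ is $g_z(i)$ for $i\le j$. So $(\tilde m_j)$ is a martingale. On the canonical space of $(A,\Gamma_A,(S_j,\tilde S_j)_j)$ we define a measure $\hP$ by
\[
d\hP=\tilde m_j\,d\P\quad\text{on }\mathcal G_j.
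\]
We do not normalize it; its mass is at most $m_\emptyset(z)\le1$.

Let $\bP$ be the law of the random walk $S_j=2\ell_\emptyset(z)+W_{j-\ell_\emptyset(z)}$, $j\ge j_0$, where $W$ is a standard Brownian motion. By the Cameron--Martin theorem, $\E[m_jF]=m_\emptyset(z)\bE[F]$ for functions $F$ of $(S_i)_{i\le j}$. The rooted measure has the following properties.

\begin{enumerate}
\item[(R1)] On $\F_A$ we have $d\hP=m_A(z)\,d\P$. The law of $(S_j)$ under $\hP(\cdot\mid\F_A)$ is that of $(S_j-2g_z(j))$ under $\P(\cdot\mid\F_A)$.
\item[(R2)] Under $\hP(\cdot\mid\F_A)$, $(\tilde S_j)$ is a Gaussian $\mathcal G_j$-martingale with mean $S_A(z)$ and variance $j+\lambda_j-\ell_A(z)\le g_z(j)+\lambda_j$.
\item[(R3)] The law of $(S_j)$ under $\hP$ is bounded above, as a measure, by $\bP$.
\item[(R4)] For all real $a$, $\hE[e^{a(\tilde S_j-S_j)-a^2\lambda_j/2}]\le1$.
\end{enumerate}
The first two follow from the Cameron--Martin theorem applied conditionally on $\F_A$. The last two follow from Lemma \ref{lem:exp} for $B=B_j$, with exponents $2$ and $2-a$ respectively.

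\subsection{The last scale at which the field is revealed}

The quantity $\lambda_j$ measures how much $A$ reveals about the field at $z$ on scales finer than $e^{-j}$. The quantity $g_z(j)$ measures how much it leaves hidden on coarser scales. If $A$ is connected to the boundary, then $g_z(j)$ is bounded at scales where $\lambda_j>0$. For general sets this is false, but it remains nearly true at a rooted point.

\begin{propn}\label{prop:search}
For each $\eta\in(0,1]$ there are $c,C>0$ such that for every local set $A$, every integer $j$ and every $w\ge0$,
\[
\int_{\{j_0\le j\}}\hP\big(\eta<\lambda_j(z)\le2,\ g_z(j)\ge w\big)\,dz\le Ce^{-c\sqrt w}.
\]
\end{propn}

Before proving this, we draw the consequence that we use most. For $z\notin A$ let
\[
k=k(z)=\min\{j\ge j_0:\lambda_j\le1\}.
\]
This is $\F_A$-measurable, and $k\ge\ell_A(z)-1$ by \eqref{eq:lambda}. Call $z$ \emph{good} if $g_z(k)\le k^{1/4}/2$, and \emph{bad} otherwise. By convexity and \eqref{eq:g}, a good point satisfies
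\begin{equation}\label{eq:good}
g_z(j)\le\frac{j+1}{k+1}\,g_z(k)\le j^{1/4}\qquad(1\le j\le k).
\end{equation}

\begin{cor}\label{cor:bad}
Uniformly over local sets, $\int_\D\hP(k=j,\ z\text{ is bad})\,dz\le Ce^{-cj^{1/8}}$.
\end{cor}

\begin{proof}
The points with $j_0=j$ have area at most $Ce^{-j}$. If $k=j>j_0$ and $z$ is bad, then $1<\lambda_{j-1}\le2$ and $g_z(j-1)\ge j^{1/4}/2-1$. Apply Proposition \ref{prop:search} with $\eta=1$.
\end{proof}

The proposition rests on two facts. First, the offending points fill a very small proportion of each square of side $e^{-j}$. Second, a local set with $\lambda_j\le2$ has too little information to locate the root inside such a square. We begin with the first fact, which is deterministic.

\begin{lemma}\label{lem:area}
Let $Q$ be a square of side $e^{-j}$ that meets $\{j_0\le j\}$, and let
\[
Z=\{z\in Q\setminus A:\lambda_j(z)>\eta,\ g_z(j)\ge w\}.
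\]
Then $|Z|\le Ce^{-c\sqrt w}|Q|$, where $c,C$ depend only on $\eta$.
\end{lemma}

\begin{proof}
We may assume that $w$ is large, and we rescale so that $e^{-j}=1$. Let $x$ be the centre of $Q$, let $B=B(x,4)$, and let $\rho_{z,r}$ be the uniform probability on $\partial B(z,r)$. For $y\in B$ put
\[
\psi(y)=\int\log_+\big(|v-x|/4\big)\,\omega_y(dv)=\int G_U(y,y')\,\rho_{x,4}(dy').
\]
On $Z$ we have $\psi(z)\ge g_z(j)-\log5\ge w/2$. Consider the probability measure $\bar\omega=\int\omega_{y'}\,\rho_{x,4}(dy')$. By the symmetry of $G_U$ and \eqref{eq:green},
\[
\psi(y)=\int\log|v-y|\,\bar\omega(dv)-\log4
\]
for $y\in B$ outside a polar subset of $\partial U$. Hence, for $z\in Z$ and $r\le2$,
\[
\rho_{z,r}(\psi)=\psi(z)+N_r(z),\qquad\text{where }N_r(z)=\int\log_+\frac r{|v-z|}\,\bar\omega(dv).
\]

Under $P^z$, let $X$ be a planar Brownian motion from $z$. Let $\zeta$ and $\sigma_r$ be its exit times from $U$ and $B(z,r)$. Exit points in $B$ contribute nothing to $\psi$, so $\psi(z)=E^z[\psi(X_{\sigma_r});\sigma_r<\zeta]$. Thus $N_r(z)=E^z[\psi(X_{\sigma_r});\zeta\le\sigma_r]$. From any point within distance $r/2$ of $z$, the exit law from $B(z,r)$ is at least $\rho_{z,r}/3$, and $\rho_{z,r}(\psi)\ge w/2$. The strong Markov property at $\zeta$ now gives
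\begin{equation}\label{eq:hit}
P^z\big(\zeta<\sigma_r,\ |X_\zeta-z|\le r/2\big)\le6N_r(z)/w.
\end{equation}

We have $\lambda_j(z)=\int_0^\infty p_s(z)\,ds$, where $p_s(z)=P^z(\zeta<\sigma_1,\ |X_\zeta-z|<e^{-s})$. Taking $r=2$ in \eqref{eq:hit} shows that $p_s(z)\le6N_2(z)/w$ for all $s\geq0$. For $s\ge2$ take instead $r=e^{-s/2}$, so that $r^2\le r/2$. Splitting according to whether $\zeta<\sigma_r$ gives
\[
p_s(z)\le q_s(z):=\frac{6N_r(z)}w+\int\omega_y\big(B(z,r^2)\big)\,\rho_{z,r}(dy).
\]
Now $\int N_r(z)\,dz=\pi r^2/2$. The integral over $Q$ of the last term equals
\[
\int dy\int\omega_y(dv)\,\rho_{y,r}\big(Q\cap B(v,r^2)\big)\le Cr.
\]
So $\int_Qq_s\le Ce^{-s/2}$. Also, by Jensen's inequality as in \cite{BM},
\[
\int_Qe^{N_2(z)}\,dz\le\int\bar\omega(dv)\int_Q\max\Big(1,\frac2{|v-z|}\Big)\,dz\le C.
\]

Put $L=\eta\sqrt w/12$. Every $z\in Z$ satisfies
\[
\eta<\lambda_j(z)\le\frac{6LN_2(z)}w+\int_L^\infty q_s(z)\,ds.
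\]
Therefore $N_2(z)>\sqrt w$ or $\int_L^\infty q_s(z)\,ds>\eta/2$. Markov's inequality gives $|Z|\le Ce^{-\sqrt w}+C\eta^{-1}e^{-L/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:search}]
Cover $\{j_0\le j\}$ by at most $Ce^{2j}$ squares $Q$ as in Lemma \ref{lem:area}. Fix one of them, with centre $x$, and put $B=B(x,4e^{-j})$ and $\varphi=h_{\emptyset[B]}$. For $z\in Q$ we have $B\subset B(z,e^{2-j})\subset\D$. So $\lambda_j(z)\le2$ implies $\lambda^B(z)\le\lambda_{j-2}(z)\le4$.

The covariance of $\varphi$ is $G_\D-G_B$. By the explicit Green's function of a disk, it equals $j-\ell_\emptyset(x)+O(1)$ uniformly on $Q\times Q$. Hence, with $Y=e^{2\varphi(x)-2j}$ and $\Delta_z=\varphi(z)-\varphi(x)$,
\[
\E[Y]\le C,\qquad\E[Ye^{4\Delta_z}]\le C\qquad(z\in Q).
\]
Furthermore $\ell_{\emptyset[B]}=j+O(1)$ on $Q$, so $m_{A[B]}(z)\le CYe^{2\Delta_z+2\xi^B(z)}$.

Let $E_z=\{z\in Z,\ \lambda^B(z)\le4\}\in\F_A$. As $\E[m_{A[B]}(z)\mid\F_A]=m_A(z)$, we have $\hP(E_z)=\E[m_{A[B]}(z);E_z]$. The Cauchy--Schwarz inequality for the measure $Y\,d\P\,dz$ gives
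\[
\int_Q\hP(E_z)\,dz\le C\,\E\big[Y|Z|\big]^{1/2}\Big(\int_Q\E\big[Ye^{4\Delta_z+4\xi^B(z)};\ z\notin A,\ \lambda^B(z)\le4\big]\,dz\Big)^{1/2}.
\]
By Lemma \ref{lem:exp} with $a=4$, the last integrand is at most $e^{32}\E[Ye^{4\Delta_z}]\le C$. By Lemma \ref{lem:area}, the right-hand side is then at most $Ce^{-c\sqrt w/2}|Q|$. Sum over the squares.
\end{proof}

\section{Critical and supercritical regimes}\label{sec:crit}

For $\beta>0$ put $b(j)=\beta+j^{1/4}$ and
\[
\Cb=\{\Gamma_j(z)\le2j+b(j)\text{ for all }z\in\D\text{ and }j\ge j_0(z)\}.
\]
Then $\P(\Cb)\to1$ as $\beta\to\infty$. Indeed, $\E(\Gamma_j(z)-\Gamma_j(y))^2\le Ce^j|z-y|$, so the supremum of $\Gamma_j$ on a square of side $e^{-j}$ has bounded mean by Dudley's inequality. By the Borell--TIS inequality it exceeds $2j+b(j)$ with probability at most $Ce^{-2j-2b(j)}$, and a union bound gives $\P(\Cb^c)\le Ce^{-2\beta}$.

It is therefore enough to prove convergence in probability on $\Cb$ for each fixed $\beta$. From now on constants may depend on $\beta$. We write $C(z)$ for quantities of the form $Cj_0(z)^C$, which are integrable on $\D$ and bounded on compact sets.

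\subsection{The measures $M_A^\gamma$ vanish for $\gamma\ge2$}

\begin{propn}\label{prop:zero}
If $\gamma\ge2$ and $(A^n)$ is exhausting, then $M^\gamma_{A^n}(\D)\to0$ in probability, and almost surely if the sequence is increasing.
\end{propn}

\begin{proof}
Fix an integer $J$, and let $\Ev'$ be the event that $\P(\Cb\mid\F_A)\ge1/2$ and $\sup_zg_z(J)\le1$. Let
\[
V_z=\{\Gamma_j(z)\le2j+b(j)+\gamma\text{ for }j_0\le j\le J\}.
\]
Given $\F_A$, and for large $T$, tilting by $e^{\gamma\Gamma_T(z)}$ shifts $\Gamma_j(z)$ by $\gamma g_z(j)$. So on $\Ev'$,
\[
m_A^\gamma(z)\le2\liminf_{T\to\infty}\E\big[e^{\gamma\Gamma_T(z)-\gamma^2T/2}\1_{V_z}\mid\F_A\big].
\]
By Fatou's lemma and the Cameron--Martin theorem,
\[
\E[m^\gamma_A(z);\Ev']\le2\,\P\big(W_{j-\ell_\emptyset(z)}+\gamma(j-\ell_\emptyset(z))\le2j+b(j)+\gamma\text{ for }j_0\le j\le J\big).
\]
The right-hand side does not depend on $A$. It tends to zero as $J\to\infty$, because $\gamma\ge2$ and $\limsup_t W_t/\sqrt t=\infty$. For fixed $J$ and $A=A^n$, Lemma \ref{lem:exh} gives $\P(\Cb\setminus\Ev')\to0$. Integrate over $z$, and use Lemma \ref{lem:as} for the last claim.
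\end{proof}

\subsection{The derivative approximations in the critical regime}

We now come to the main result.

\begin{thm}\label{thm:main}
For every local set $A$, the signed measure $D_A$ is almost surely finite. If $(A^n)$ is any exhausting sequence of local sets, then the mass of the negative part of $D_{A^n}$ tends to zero and, for every bounded Borel function $f$,
\[
D_{A^n}(f)+\mu'(f\1_{A^n})\longrightarrow\mu'(f),
\]
both in probability. If the sequence is also increasing, both limits hold almost surely, and $D_{A^n}$ converges weakly almost surely to the restriction of $\mu'$ to $\D\setminus\bigcup_nA^n$.
\end{thm}

We first see what this says about convergence to $\mu'$ itself.

\begin{cor}\label{cor:iff}
Along an increasing exhausting sequence, $D_{A^n}\to\mu'$ weakly almost surely if and only if $\mu'(A^n)=0$ almost surely for every $n$. This is the case if, for every $n$, $|A^n|=0$ and the circle averages of $\Gamma_{A^n}$ are bounded above by a finite constant.
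\end{cor}

\begin{proof}
Only the last claim needs a proof. Suppose that $|A|=0$ and that the circle averages of $\Gamma_A$ are at most $K$. Given $\F_A$, let $\Xi$ be a centered Gaussian field with covariance $G_\D-G_U$, independent of $\Gamma^A$. Each of $\Gamma^\pm=\Gamma^A\pm\Xi$ is a GFF in $\D$ independent of $\F_A$. Since $\cosh\ge1$,
\[
e^{2\Gamma_j(z)}\le\tfrac12e^{2K}\big(e^{2\Gamma_j^+(z)}+e^{2\Gamma_j^-(z)}\big).
\]
The Seneta--Heyde limit in Theorem \ref{thm:known} gives $\mu'\le\frac12e^{2K}(\mu'_++\mu'_-)$, where $\mu'_\pm$ are the critical measures of $\Gamma^\pm$. These do not charge an independent set of zero area, by \eqref{eq:mean} below.
\end{proof}

\begin{rmk}
Zero area alone is not sufficient. Let $A^n$ be the first passage set of $-\Gamma$ at level $n$, so that $h_{A^n}=-n$. Then $0\le D_{A^n}(\D)\le\pi(n+1)e^{-2n}$. By Theorem \ref{thm:main}, the union of these sets carries all of $\mu'$.
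\end{rmk}

To prove the theorem we truncate the circle-average approximation. For each $z$ let
\[
\tau=\tau(z)=\min\{j\ge j_0:S_j<-3b(j)\},
\]
and on $\{j_0\le T\}$ define
\[
\nu_T(dz)=S_T(z)\,m_T(z)\,\1_{\{\tau(z)>T\}}\,dz.
\]
The next two lemmas do not involve local sets. They are proved in Appendices \ref{app:walk} and \ref{app:ui}.

\begin{lemma}\label{lem:walk}
For all $T\ge j_0$,
\[
\bE\big[\tau^{1/4}+|S_\tau|\big]\le C(z),\qquad\bE\big[|S_T|;\tau>T\big]\le C(z),\qquad\bP(\tau>T)\le C(z)T^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:ui}
The total variations $\|\nu_T\|$, $T\in\mathbb N$, are uniformly integrable.
\end{lemma}

On $\Cb$ we have $\tau\equiv\infty$. Hence $\nu_T(f)\1_{\Cb}\to\mu'(f)\1_{\Cb}$ in $L^1$ for $f\in C_c(\D)$. By Lemma \ref{lem:walk} it follows that
\begin{equation}\label{eq:mean}
\E[\mu'(\mathcal O);\Cb]\le\int_{\mathcal O}C(z)\,dz\qquad\text{for all Borel }\mathcal O\subseteq\D.
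\end{equation}
In particular $\mu'(\D)<\infty$ almost surely, and we may define the finite measure
\[
\bar\mu_A=\E\big[\1_{\Cb}\,\mu'|_{\D\setminus A}\mid\F_A\big].
\]
For $\eps\in(0,1/2]$ and an integer $K\ge0$ let
\[
\Ev=\Ev(A,\eps,K)=\big\{\P(\Cb\mid\F_A)\ge1-\eps\big\}\cap\big\{\inf_z\ell_A(z)\ge K\big\}\in\F_A.
\]
On this event $D_A$ is close to $\bar\mu_A$ in total variation, uniformly over all local sets.

\begin{propn}\label{prop:tv}
There is a bounded function $\delta(\eps,K)$, tending to zero as $\eps\to0$ and $K\to\infty$, such that every local set $A$ satisfies
\[
\E\big[\|D_A-\bar\mu_A\|;\,\Ev(A,\eps,K)\big]\le\delta(\eps,K).
\]
\end{propn}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:tv}]
We have $\P(\Ev(A,1/2,0))\ge1-2\P(\Cb^c)$. Letting $\beta\to\infty$ shows that $D_A$ is almost surely finite.

Let $(A^n)$ be exhausting. By Lemma \ref{lem:exh}, $\P(\Cb\mid\F_{A^n})\to\1_{\Cb}$ and $\inf\ell_{A^n}\to\infty$ in probability. So we can choose $\eps_n\to0$ and $K_n\to\infty$ slowly enough that the events $\Ev_n=\Ev(A^n,\eps_n,K_n)$ satisfy
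\begin{equation}\label{eq:En}
\P(\Ev_n\,\triangle\,\Cb)\to0.
\end{equation}
Then $\|D_{A^n}-\bar\mu_{A^n}\|\to0$ in probability on $\Cb$. Since $\bar\mu_{A^n}\ge0$, this disposes of the negative part. By Lemmas \ref{lem:meas} and \ref{lem:exh},
\[
\bar\mu_{A^n}(f)+\mu'(f\1_{A^n})\,\P(\Cb\mid\F_{A^n})=\E\big[\mu'(f)\1_{\Cb}\mid\F_{A^n}\big]\longrightarrow\mu'(f)\1_{\Cb}.
\]
As $\mu'(A^n)\le\mu'(\D)<\infty$, the desired convergence holds in probability on $\Cb$, and we let $\beta\to\infty$.

For increasing sequences, Lemmas \ref{lem:meas} and \ref{lem:as} upgrade both limits to almost sure ones, and $\mu'(f\1_{A^n})\to\mu'(f\1_{\cup_m A^m})$. Weak convergence follows by using a countable dense family in $C(\overline\D)$ that contains the constant function $1$.
\end{proof}

The link with Section \ref{sec:root} is the following consequence of (R1) and \eqref{eq:good}. If $z$ is good and $S_j\ge-b(j)$ for all $j$, then $S_j-2g_z(j)\ge-3b(j)$ for $j\le k$. Therefore
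\begin{equation}\label{eq:survive}
\hP(\tau>k\mid\F_A)\ge\P(\Cb\mid\F_A)\ge1-\eps\qquad\text{on }\Ev\cap\{z\text{ is good}\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:tv}]
For $z\notin A$ and $T\ge j_0$ with $e^{-T}<d(z,A)$, put
\[
H_T(z)=\hE[S_T\1_{\{\tau>T\}}\mid\F_A].
\]
For such $T$ we have $k\le T$, $S_T=\tilde S_T$ and $m_T=\tilde m_T$. In particular, the conditional mean of the density of $\nu_T$ at $z$, given $\F_A$, is $H_T(z)m_A(z)$. We show that $H_T$ is close to $S_A$.

\subsubsection*{A pointwise bound}
By (R2) and optional stopping,
\[
H_T=\hE[\tilde S_k\1_{\{\tau>k\}}\mid\F_A]-\hE[\tilde S_\tau\1_{\{k<\tau\le T\}}\mid\F_A].
\]
If $z$ is bad, we use only that the first term differs from $S_A=\hE[\tilde S_k\mid\F_A]$ by at most $\hE[|\tilde S_k|\mid\F_A]$. If $z$ is good, then $\tilde S_k$ has conditional variance at most $1+k^{1/4}/2$, by (R2). By \eqref{eq:survive}, on $\Ev$ the first term then differs from $S_A$ by at most
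\[
\eps|S_A|+2k^{1/4}\le\eps|S_A|+4\hE[\tau^{1/4}\1_{\{\tau>k\}}\mid\F_A].
\]
In both cases, on $\Ev$,
\begin{equation}\label{eq:point}
|H_T-S_A|\le\eps|S_A|+R,
\end{equation}
where
\[
R=\hE\Big[\big(4\tau^{1/4}+|\tilde S_\tau|\big)\1_{\{\tau>k\}}+|\tilde S_k|\1_{\{z\text{ is bad}\}}\,\Big|\,\F_A\Big].
\]

\subsubsection*{The remainder is small}
On $\Ev$ we have $k\ge K-1$. Also $\lambda_j\le1$ for $j\ge k$, so on $\{\tau>k\}$,
\[
|\tilde S_\tau|\le|S_\tau|+\tau^{1/4}+\sum_{j>k}|\tilde S_j-S_j|\,\1_{\{|\tilde S_j-S_j|>j^{1/4},\ \lambda_j\le1\}}.
\]
By (R4), the $j$-th summand has $\hP$-integral at most $Ce^{-j^{1/4}}$. By (R3) and (R4), $\hE[\tilde S_j^2;\lambda_j\le1]\le Cj^2$. We treat the bad points by splitting according to the value of $k$ and applying the Cauchy--Schwarz inequality and Corollary \ref{cor:bad}. Together with (R3), this gives
\[
\int_\D\hE[R;\Ev]\,dz\le\int_\D\bE\big[5\tau^{1/4}+|S_\tau|;\tau\ge K\big]\,dz+C\sum_{j\ge\max(K-1,1)}je^{-cj^{1/8}}=:r(K).
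\]
By Lemma \ref{lem:walk} and dominated convergence, $r(K)$ is finite and tends to zero. It does not depend on $A$.

Since $\eps\le1/2$, \eqref{eq:point} gives $|S_A|\le2|H_T|+2R$ on $\Ev$. Fatou's lemma in $T$, (R3) and Lemma \ref{lem:walk} then show that
\begin{equation}\label{eq:L1}
\E[\|D_A\|;\Ev]=\int_\D\hE[|S_A|;\Ev]\,dz\le C.
\end{equation}

\subsubsection*{Conclusion}
Let $\Psi=\sum_{i=1}^p\1_{E_i}f_i$, where the $E_i\in\F_A$ are disjoint subsets of $\Ev$, the $f_i\in C_c(\D)$ satisfy $|f_i|\le1$, and $d(\operatorname{supp}f_i,A)\ge1/p$ on $E_i$. For large $T$, \eqref{eq:point} and \eqref{eq:L1} give
\[
\big|\E[\nu_T(\Psi)]-\E[D_A(\Psi)]\big|\le C\eps+r(K).
\]
Moreover $\E[\nu_T(\Psi);\Cb]\to\E[\bar\mu_A(\Psi)]$ as $T\to\infty$. Finally $\P(\Ev\setminus\Cb)\le\eps$, so
\[
\big|\E[\nu_T(\Psi);\Cb^c]\big|\le r'(\eps):=\sup\big\{\E[\|\nu_T\|;E]:T\in\mathbb N,\ \P(E)\le\eps\big\},
\]
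and $r'(\eps)\to0$ by Lemma \ref{lem:ui}. Thus $|\E[(D_A-\bar\mu_A)(\Psi)]|\le C\eps+r(K)+r'(\eps)$. Both measures are carried by the open set $U$, so the supremum of the left-hand side over such $\Psi$ is $\E[\|D_A-\bar\mu_A\|;\Ev]$.
\end{proof}

\subsection{Seneta--Heyde rescaling}

We now ask when a deterministic multiple of $M^2_{A^n}$ converges to $\mu'$. The expected mass of $M_A^2$ is always at most $M^2_\emptyset(\D)$. Our condition says that nearly all of this mass is found at a single scale.

\begin{thm}[Seneta--Heyde rescaling]\label{thm:SH}
Let $(A^n)$ be an exhausting sequence of local sets and let $t_n\to\infty$ be deterministic. Suppose that for every $\theta>0$,
\begin{equation}\label{eq:H}
M_\emptyset^2(\D)-\E\Big[M^2_{A^n}\big(\{z:|\ell_{A^n}(z)-t_n|\le\theta t_n\}\big)\Big]=o(t_n^{-1/2}).
\end{equation}
Then $\sqrt{t_n}\,M^2_{A^n}(f)\to\sqrt{2/\pi}\,\mu'(f)$ in probability for every bounded Borel function $f$.
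\end{thm}

\begin{cor}\label{cor:cle}
Let $A^n$ be the $n$-fold iteration of $A_{-a,b}$, where $a\in(0,\infty]$, $b\in(0,\infty)$ and $a+b\ge\pi$. Let $\mathsf m$ be the mean exit time from $(-a,b)$ of Brownian motion with drift $2$. Then $D_{A^n}\to\mu'$ weakly almost surely, and
\[
\sqrt n\,M^2_{A^n}\longrightarrow\sqrt{\frac2{\pi\mathsf m}}\;\mu'\quad\text{weakly in probability.}
\]
\end{cor}

For nested CLE$_4$ we have $\mathsf m=\frac\pi2\tanh2\pi$, which gives the formula in the introduction. For $A^n=A_n$ we have $\mathsf m=1/2$, and we recover the constant $2/\sqrt\pi$ of \cite[Theorem 6.6]{APS}.

\begin{proof}[Proof of Corollary \ref{cor:cle}]
The first claim follows from Corollary \ref{cor:iff}. By Section \ref{sec:ex} and Girsanov's theorem, $m_{A^n}(z)\,d\P/m_\emptyset(z)$ is a probability measure. Under it, $\ell_{A^n}(z)-\ell_\emptyset(z)$ is a sum of $n$ independent copies of the exit time in the statement, which has finite variance. Take $t_n=\mathsf mn$. The points with $\ell_\emptyset(z)>\theta t_n/2$ have exponentially small area. Applying Chebyshev's inequality at the other points shows that the left-hand side of \eqref{eq:H} is $O(1/n)$.
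\end{proof}

\begin{rmk}
The theorem is false with $O(t_n^{-1/2})$ in \eqref{eq:H}. Consider first passage sets and let $E_n=\{\max_{i\le n}M^2_{A_i}(\D)\le L\}$. Put $A^n=A_{4n}$ on $E_n$ and $A^n=A_n$ otherwise, and take $t_n=n/2$. By Koebe's theorem, $M^2_{A_i}(\D)\ge ce^{-2S_{A_i}(z)}$ for each $z\notin A_i$. So on $E_n$ the sequence $S_{A_i}(z)$ stays above a constant for $n$ steps. Under $m_{A_n}(z)\,d\P/m_\emptyset(z)$ this sequence is a centered random walk with finite variance, so $E_n$ has probability at most $C(z)n^{-1/2}$. The left-hand side of \eqref{eq:H} is thus $O(t_n^{-1/2})$. However, on $\bigcap_nE_n$ the limit of $\sqrt{t_n}M^2_{A^n}$ is only half of $\sqrt{2/\pi}\,\mu'$, and this event has probability close to one when $L$ is large.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:SH}]
Write $A=A^n$ and let $\Ev_n$ be as in \eqref{eq:En}. Fix $\theta,\eta\in(0,1/10)$, and put $T'=\lfloor(1-2\theta)t_n\rfloor$ and $T=\lceil(1+2\theta)t_n\rceil$. Define the $\F_A$-measurable event
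\[
I_z=\big\{|\ell_A(z)-t_n|\le\theta t_n,\ z\text{ is good},\ \lambda_T(z)\le\eta\big\}
\]
if $j_0(z)\le T'$, and $I_z=\emptyset$ otherwise. Let $d_n(z)=m_\emptyset(z)-\hP(I_z)$, so that $\hP(I_z^c)\le d_n(z)$. We claim that
\begin{equation}\label{eq:defect}
\int_\D d_n(z)\,dz=o(t_n^{-1/2}).
\end{equation}
The points with $j_0>T'$ have exponentially small area. By \eqref{eq:H}, we may then restrict attention to $|\ell_A(z)-t_n|\le\theta t_n$. For large $n$ this forces $k\ge T'$, so the bad points are negligible by Corollary \ref{cor:bad}. If $\lambda_T>\eta$, let $j\ge T$ be the last index with $\lambda_j>\eta$. Then $\lambda_j\le2$ by \eqref{eq:lambda}, and $g_z(j)\ge j-\ell_A(z)\ge\theta j/2$ by \eqref{eq:g}. Summing Proposition \ref{prop:search} over $j\ge T$ proves \eqref{eq:defect}.

\subsubsection*{Inserting the barrier}
On $\Ev_n\cap I_z$ we have $\hP(\tau>T'\mid\F_A)\ge1-\eps_n$, by \eqref{eq:survive}. Hence $\hP(\Ev_n)\le2\bP(\tau>T')+d_n(z)$, and Lemma \ref{lem:walk} gives
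\[
\limsup_n\sqrt{t_n}\,\E[M_A^2(|f|);\Ev_n]\le\int|f(z)|C(z)\,dz.
\]
By this bound and \eqref{eq:mean}, it suffices to treat $f\in C_c(\D)$ with $|f|\le1$. In what follows $z$ lies in the support of $f$, and constants may depend on $f$ but not on $\theta$ or $\eta$.

The same inequality for $\hP(\tau>T'\mid\F_A)$ yields
\[
\hP(\tau\le T,\ \Ev_n)\le2\eps_n\bP(\tau>T')+\bP(T'<\tau\le T)+d_n(z).
\]
If $T'<\tau\le T$, then $\tau>T'/2$ and $-3b(T)\le S_{T'}\le\max_{T'\le j\le T}|S_j-S_{T'}|$. Given the walk up to time $T'/2$ and its increments after time $T'$, the density of $S_{T'}$ is at most $Ct_n^{-1/2}$. So $\sqrt{t_n}\,\bP(T'<\tau\le T)\le C\sqrt\theta+o(1)$. Since
\[
m_A(z)-\E[\tilde m_T\1_{\{\tau>T\}}\mid\F_A]=m_A(z)\,\hP(\tau\le T\mid\F_A),
\]
we obtain
\begin{equation}\label{eq:SH1}
\sqrt{t_n}\int|f(z)|\,\E\Big[\big|m_A(z)-\E[\tilde m_T\1_{\{\tau>T\}}\mid\F_A]\big|;\Ev_n\Big]dz\le C\sqrt\theta+o(1).
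\end{equation}

\subsubsection*{Removing the local set}
Write $|m_T-\tilde m_T|=(m_T-\tilde m_T)+2(\tilde m_T-m_T)_+$. Lemma \ref{lem:exp} shows that $\E[m_T-\tilde m_T;\tau\le T]\ge0$, and therefore
\[
\E[m_T-\tilde m_T;\tau>T]\le\E[m_T-\tilde m_T]\le d_n(z).
\]
On $I_z$ we use $(\tilde m_T-m_T)_+\le m_T(e^{2\xi_T}-1)_+\le2\sqrt\eta\,m_Te^{a\xi_T}$, with $a=2+\eta^{-1/2}$. There $a^2\lambda_T\le9$, so Lemma \ref{lem:exp} gives
\[
\E[(\tilde m_T-m_T)_+;\tau>T]\le C\sqrt\eta\,\bP(\tau>T)+d_n(z).
\]
Let $Y_n=\sqrt{t_n}\int f\,m_T\1_{\{\tau>T\}}\,dz$. Combining these bounds with \eqref{eq:defect}, \eqref{eq:SH1} and Lemma \ref{lem:walk},
\begin{equation}\label{eq:SH2}
\limsup_n\E\Big[\big|\sqrt{t_n}M_A^2(f)-\E[Y_n\mid\F_A]\big|;\Ev_n\Big]\le C(\sqrt\theta+\sqrt\eta).
\end{equation}

\subsubsection*{The limit}
The variables $Y_n$ are uniformly integrable. Indeed, for any $s>0$, the points with $|S_T|>s\sqrt T$ contribute at most $\|\nu_T\|/s$ to $|Y_n|$. The other points contribute at most $Cs$ in mean, by the Markov property at time $\lfloor T/2\rfloor$ and Lemma \ref{lem:walk}. So by Theorem \ref{thm:known} and \eqref{eq:En},
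\[
Y_n\1_{\Ev_n}\longrightarrow(1+2\theta)^{-1/2}\sqrt{2/\pi}\,\mu'(f)\1_{\Cb}\quad\text{in }L^1.
\]
By Lemma \ref{lem:exh}, $\E[Y_n\mid\F_{A^n}]\1_{\Ev_n}$ has the same limit. Insert this in \eqref{eq:SH2}, let $\theta,\eta\to0$, and then let $\beta\to\infty$.
\end{proof}

\appendix

\section{Random walk estimates}\label{app:walk}

Estimates of this type are classical, and much more precise ones can be found in \cite{DSW}. We include a proof to keep track of the dependence on $z$.

\begin{proof}[Proof of Lemma \ref{lem:walk}]
A standard Gaussian walk from $0$ stays above $-x$ for $N$ steps with probability at most $C(1+x_+)N^{-1/2}$. The increments of $3j^{1/4}$ are square summable. Adding this drift therefore changes the law of the walk by a density whose moments are bounded uniformly in $N$. By H\"older's inequality,
\[
\bP(\tau>j_0+N)\le C(z)N^{-2/5},\qquad\text{and so}\qquad\bE[\tau^{1/4}]\le C(z).
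\]
Let $\Sigma=\sum_{j>j_0}|S_j-S_{j-1}|\1_{\{|S_j-S_{j-1}|>(j-1)^{1/4}\}}$, which has bounded mean. Then $|S_\tau|\le|S_{j_0}|+4b(\tau)+\Sigma$, and the first bound follows.

By optional stopping, $\bE[S_T;\tau>T]=\bE[S_{j_0}]-\bE[S_\tau;\tau\le T]\le C(z)$. On $\{\tau>T\}$ we have $|S_T|\le S_T+6b(\tau)$. This gives the second bound.

Finally, $(S_T)_+$ and $\1_{\{\tau>T\}}$ are increasing functions of the independent steps of the walk. Harris' inequality gives
\[
c\sqrt{T-j_0+1}\;\bP(\tau>T)\le\bE[(S_T)_+]\,\bP(\tau>T)\le\bE[|S_T|;\tau>T]\le C(z),
\]
which implies the third bound.
\end{proof}

\section{Uniform integrability}\label{app:ui}

We use the usual second moment argument with a repelling barrier; compare \cite{DRSV1,EP,Lac}.

\begin{proof}[Proof of Lemma \ref{lem:ui}]
By Lemma \ref{lem:walk}, $\E[|\nu_T|(\mathcal O)]\le\int_{\mathcal O}C(z)\,dz$ for every Borel set $\mathcal O$. It therefore suffices to consider $|\nu_T|(\mathcal O)$ for compact $\mathcal O$. Take an integer $L\ge\sup_{\mathcal O}j_0$, assume that $T\ge L$, and let $\tau'=\min\{j\ge L:S_j<j^{1/4}\}$.

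By optional stopping,
\[
\bE[S_T;\tau'\le T<\tau]=\bE[S_{\tau'};\tau'\le T,\ \tau'<\tau]-\bE[S_\tau;\tau'<\tau\le T].
\]
Using $S_{\tau'}<(\tau')^{1/4}$, and $|S_T|\le S_T+6b(\tau)$ on $\{\tau>T\}$, we get
\[
\bE[|S_T|;\tau'\le T<\tau]\le\bE[7b(\tau)+|S_\tau|;\tau>L].
\]
The integral of the right-hand side over $\mathcal O$ tends to zero as $L\to\infty$. So the points with $\tau'\le T$ contribute little to $\E[|\nu_T|(\mathcal O)]$, uniformly in $T$.

For $L\le j\le T$ put
\[
X_j(z)=S_Tm_T\1_{\{S_i\ge i^{1/4}\text{ for }j\le i\le T\}}.
\]
Then $0\le X_L\le X_j$, and it remains to bound $\int_{\mathcal O}X_L$ in $L^2$, uniformly in $T$. When the walk first falls below $i^{1/4}$ after time $j$, its negative part is at most the variable $\Sigma$ of Appendix \ref{app:walk}, with the sum restricted to steps after $j$. By optional stopping and $m_j=e^{2j-2S_j}$, the conditional mean of $X_j(z)$ given the field outside $B(z,e^{-j})$ is thus at most
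\[
m_j(S_j+C)\1_{\{S_j\ge j^{1/4}\}}\le Ce^{2j-j^{1/4}}.
\]
The expression on the left also shows that $\E[X_j(z)]\le Cj$.

For $z,y\in\mathcal O$, let $j$ be the least integer in $[L,T]$ with $|z-y|\ge2e^{-j}$. Then $X_j(y)$ is a function of the field outside $B(z,e^{-j})$, and so
\[
\E[X_L(z)X_L(y)]\le Cje^{2j-j^{1/4}}.
\]
If there is no such integer, the same bound holds with $j=T$, because $X_T(z)\le Ce^{2T-T^{1/4}}$ pointwise. The pairs corresponding to a given $j>L$ have measure at most $Ce^{-2j}$. Since $\sum_jje^{-j^{1/4}}<\infty$, the second moment is bounded.
\end{proof}

\end{document}
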